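# Exact Crowded-Phase Volatility of Minority Games with Real Histories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the volatility of the crowded Minority Game when the agents see the real history and hold randomly dealt strategies. For $N$ agents, $s$ strategies each and $P=2^m$ histories, we prove that the mean-square attendance is asymptotic to $F\gamma_s^2N^2/P$, where $\gamma_s$ is the expected maximum of $s$ standard Gaussians. Crowd-Anticrowd theory corresponds to $F=1$. For the basic game with random initial scores of less than one point per history, $F=\operatorname{artanh}(\sqrt r)/\sqrt r$, where $r$ depends on two moments of those scores. For zero initial scores and any smooth scoring rule that favours recent outcomes, $F$ is an explicit functional of the rule. It tends to 2 for weak discounting.

## 1 Introduction

In the Minority Game (MG) of Challet and Zhang [1], $N$ agents repeatedly choose between two options, and the smaller group wins. The agents react to the last $m$ outcomes, which can take $P=2^m$ values. Savit, Manuca and Riolo [2] found numerically that the volatility $\sigma$ far exceeds its coin-toss value when $N\gg P$. This is the crowded phase.

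Hart and Johnson [3] explained this through crowds of agents who share a strategy. Their central identity, Eq. 13 of [3], writes $\sigma^2$ as a sum of squared crowd-anticrowd imbalances. For two strategies per agent and large $P$ they evaluate it as $N^2/(3P)$, or $N^2/(6P)$ under a second approximation. The calculation uses a reduced strategy space and approximates the random allocation of strategies. It also treats the current history as independent of the scores. This is true of randomly drawn histories, which Cavagna [4] found to give similar results. Larger simulations show, however, that real histories behave differently in the crowded phase [5].

Other theories leave this case unsolved. The replica solution [6] uses random histories and a linear payoff. Coolen's generating-functional theory [7] admits real histories, but reaches the volatility through approximations. Acosta et al. [8], building on work of Caridi and Ceva, solve a game containing every possible two-strategy agent. They obtain $\sigma^2\approx N+N^2/(\pi P)$ for random histories. For real histories, both they and Hung and Liaw [9] take the necessary history statistics from simulation. Jefferies, Hart and Johnson [10] argued that the crowded game settles on an Euler tour of the de Bruijn graph; see also [11]. To our knowledge, no asymptotically exact volatility has been published for real histories and randomly dealt strategies.

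We derive one here, in the full strategy space and for every $s\ge2$. For the basic game with generic initial scores it can hold down to $N$ of order $P\log P$, and it decides exactly when the Crowd-Anticrowd identity is correct. We also treat recency-weighted scores, which include discounting [12] and approximate the time-horizon game [13]. When the initial scores are exactly zero and all outcomes have equal weight, we obtain only bounds.

Section 2 defines the games. Section 3 states and proves the two theorems. Section 4 examines limiting cases, and Section 5 concludes.

## 2 Description of the games

### 2.1 Strategy space

An odd number $N$ of agents each draw $s\ge2$ strategies, independently and uniformly from $\{-1,1\}^P$, and keep them. At time $t$ the history is $\mu(t)$. Each agent plays the entry $a^{\mu(t)}$ of her highest-scoring strategy $a$, breaking ties uniformly at random. The attendance $A(t)$ is the sum of these actions, and the outcome is $b(t)=-\operatorname{sgn}A(t)$.

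We write $\sigma^2=\langle A^2\rangle_t$ for the long-time average in one run. This is $4\sigma_1^2$ in the notation of [3]. If a time average fails to converge, our statements apply to both its upper and lower limits.

Let $A_\nu(t)$ be the attendance that the strategies in use at time $t$ would produce at history $\nu$. Put

$$\sigma_{CA}^2=\Big\langle \frac1P\sum_\nu A_\nu(t)^2\Big\rangle_t. \tag{1}$$

In the reduced strategy space, orthogonality turns the inner average into $\sum_R(n_R-n_{\bar R})^2$, where $n_R$ agents use strategy $R$ and $n_{\bar R}$ use its opposite. The Crowd-Anticrowd identity is therefore the assertion $\sigma^2=\sigma_{CA}^2$.

### 2.2 History space

The next history is obtained by appending $b(t)$ and dropping the oldest bit. The game thus walks on the de Bruijn graph, starting from an arbitrary history $o$. The graph has $P$ vertices and diameter $m$. Its $M=2P$ edges are the words of $m+1$ bits. Two edges enter and two leave each vertex, and $e^*$ denotes the other edge with the same tail as $e$.

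### 2.3 Scores and initial conditions

Strategy $a$ has score $a\cdot v(t)$, where

$$v_\mu(t)=v_\mu(0)+\sum_{t'<t,\ \mu(t')=\mu} b(t')\,w\Big(\frac{t-t'}{M}\Big). \tag{2}$$

**Game I** is the basic MG, with $w\equiv1$. The $v_\mu(0)$ are independent of one another and of the strategies, and symmetrically distributed. Each $|v_\mu(0)|$ is distributed as a variable $u$ with an atomless law on $(0,1)$.

**Game II** has $v(0)=0$. The weight $w$ is positive and continuously differentiable on $[0,\infty)$, with $w'<0$ and limit $w_\infty\ge0$.

We fix $s$, $w$ and the law of $u$, and let $m\to\infty$. Constants $C,c>0$ do not depend on $m$ or $N$. The Euclidean norm is $|v|$, and $\gamma_s$ is the expected maximum of $s$ independent standard Gaussians.

## 3 Derivation of the volatility

### 3.1 Qualitative explanation

When $v$ has many comparable coordinates, an agent's scores are nearly Gaussian. Her mean action at history $\mu$ is then close to $\gamma_sv_\mu/|v|$. The crowd follows the sign of $v_\mu$ and loses, which reverses that sign. Hence the outcomes at each history alternate, as first observed in [14].

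Averaging $A^2$ uniformly over histories gives $\gamma_s^2N^2/P$ for any such $v$. The real game instead samples each $v_\mu$ just before its reversal. Its size at that moment depends on the timing of the two visits that the final Euler tour pays to $\mu$. We will show that these two times are asymptotically independent and uniform. This leads to the following results.

**Theorem 1.** *In Game I, choose $\delta=\delta_m>0$ so that all $|v_\mu(0)|$ lie in $[\delta,1-\delta]$ with probability tending to one. Suppose $N\ge 2^{2s+12}mP/\delta^2$. Then, in probability,*

$$\frac{P\sigma_{CA}^2}{N^2}\to\gamma_s^2,\qquad \frac{P\sigma^2}{N^2}\to F\gamma_s^2, \tag{3}$$

*where*

$$F=\int_0^1\frac{dz}{1-rz^2},\qquad r=\frac{q-p}{q+p},\quad p=\mathbb Eu^2,\quad q=\mathbb E(1-u)^2. \tag{4}$$

If $u$ is bounded away from 0 and 1, the hypothesis reads $N\ge CP\log P$. If $u$ merely has a bounded density, we may take $\delta=1/(mP)$.

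**Theorem 2.** *In Game II there is a constant $C$ such that (3) holds for $N\ge CP^4$, with*

$$F=\frac12+\int_0^1\frac{(\mathbb E\,h_\tau(U))^2}{2\operatorname{Var}h_\tau(U)}\,d\tau. \tag{5}$$

*Here $U$ is uniform on $(0,1)$, and*

$$h_\tau(x)=\kappa(x)+w_\infty\mathbf 1_{x<\tau},\qquad \kappa(x)=\sum_{n\ge0}\,[w(x+n)-w(1+n)].$$

### 3.2 Response of the population

Let $V(v)=\mathbb E\max_{j\le s}a_j\cdot v$ be an agent's expected best score. This convex function is invariant under permutations and sign changes of coordinates. Under any tie-breaking rule, the expectation of her chosen strategy is a subgradient of $V$. The one-sided derivatives $g_\mu^-\le g_\mu^+$ are her mean actions at $\mu$ when all ties favour $-1$ or $+1$, respectively.

The $L^1$ Berry–Esseen inequality [15] couples $a\cdot y$ to a centred Gaussian of variance $|y|^2$, with mean error at most $|y|_\infty$. Consequently

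$$\big|V(y)-\gamma_s|y|\big|\le s|y|_\infty. \tag{6}$$

**Lemma 1.** *Let $g$ be any subgradient of $V$ at $v$.*

*(a) If $v_\mu\ne0$, then $g_\mu\operatorname{sgn}v_\mu\ge2^{-s-5}|v_\mu|/|v|$.*

*(b) If $|v|_\infty\le C$ and $|v|^2\ge cP$, then $|g_\mu|=O(P^{-1/2})$.*

*(c) Suppose that the vectors $v$ have uniformly bounded entries, and that the empirical law of the $|v_\nu|$ converges to that of $Y$, with $\mathbb EY^2>0$. Suppose also that $|v_\mu|\to x$, where the support of $Y$ accumulates at $x$ from both sides. Then $\sqrt P\,|g_\mu|\to\gamma_sx/\sqrt{\mathbb EY^2}$.*

*Proof.* We may assume all coordinates of $v$ are nonnegative. Let $v'$ be $v$ with its $\mu$th coordinate set to zero, and put $S_j=a_j\cdot v'$.

(a) Convexity gives $g_\mu v_\mu\ge V(v)-V(v')$. Given the $S_j$, restoring $v_\mu$ cannot lower the expected maximum. It raises it by at least $v_\mu/4$ if the two largest $S_j$ are within $v_\mu$ of each other.

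By symmetry and Chebyshev's inequality, $\mathbb P(0\le S_j<2|v|)\ge3/8$. Cover this range by at most $3|v|/v_\mu$ disjoint intervals of length $v_\mu$, starting at zero. By Cauchy–Schwarz, $S_1$ and $S_2$ share an interval with probability at least $3v_\mu/(64|v|)$. The remaining $S_j$ are all nonpositive with probability at least $2^{2-s}$. Multiplying these bounds proves (a).

(b) If no two $S_j$ are within $2v_\mu$, the choice of strategy does not depend on the entries at $\mu$, and the mean action is zero. The opposite event has probability $O(P^{-1/2})$ by the ordinary Berry–Esseen inequality.

(c) For $z\in\{-1,1\}^P$ and $0<\varepsilon<1$, Eq. (6) gives

$$\varepsilon\,g\cdot z\le V(v+\varepsilon z)-V(v)\le\gamma_s\Big(\varepsilon\frac{v\cdot z}{|v|}+\frac{\varepsilon^2P}{2|v|}\Big)+C.$$

Taking $\varepsilon=P^{-1/4}$ and optimizing over $z$ yields

$$\sum_\nu\big|g_\nu-\gamma_sv_\nu/|v|\big|=O(P^{1/4}).$$

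So $\sqrt P g_\nu=\gamma_sv_\nu/\sqrt{\mathbb EY^2}+o(1)$ for all but $o(P)$ coordinates. The subgradient inequality for the vector with two coordinates exchanged gives $(g_\mu-g_\nu)(v_\mu-v_\nu)\ge0$. For any $\varepsilon'>0$, a positive fraction of coordinates lie below $v_\mu$ and within $\varepsilon'$ of $x$, and likewise above. These sandwich $g_\mu$. ∎

The scores depend on the strategies dealt, so we also need a bound that is uniform in $v$.

**Lemma 2.** *With probability tending to one, for all $v$, all $\mu$ and all resolutions of ties, $A/N$ lies within $C\sqrt{P/N}$ of the interval $[g_\mu^-(v),g_\mu^+(v)]$.*

*Proof.* An agent's largest and smallest possible actions are determined by $\mu$ and the signs of the linear forms $(a_j-a_k)\cdot v$. On $n\ge P$ agents there are at most $P(Cn/P)^P$ resulting patterns, by the count of faces of a hyperplane arrangement. Both classes of functions therefore have VC dimension $O(P)$. For a class of VC dimension $D$, the expected maximal error of a sample mean is at most $C\sqrt{D/N}$ [16]. The bounded-differences inequality completes the proof. ∎

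### 3.3 Motion in history space

The *rotor walk* starts at $o$ and uses the two exits of each vertex alternately, with independent fair first exits. It is classical that such a walk ends in an Euler tour [17]. We need to describe that tour.

At every vertex, independently and uniformly, choose one of the two pairings of incoming with outgoing edges. This defines a permutation $\Pi$ of the edges. Let $n(\Pi)$ be its number of cycles.

**Lemma 3.** *The rotor walk can be coupled to $\Pi$ so that it splits into rounds $R_1,R_2,\dots$. Each round is a closed trail from $o$, is a union of cycles of $\Pi$, and contains the previous round. From $R_{m+1}$ onward all rounds are the same Euler tour. In this tour $e$ is followed by $\Pi e$, with at most $2n(\Pi)-2$ exceptions.*

*Proof.* Choose the first exit from $o$ by a coin toss. At the first visit to any other vertex, entered by $e$, leave by $\Pi e$. These exits are fair and independent. A round consists of two excursions from $o$.

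No edge is repeated in $R_1$. A first repetition would require a third arrival at a vertex other than $o$, and hence an earlier repetition. At such vertices the walk follows $\Pi$, first by construction and then by alternation. So $R_1$ consists of the one or two cycles through $o$.

Suppose that $R_j$ is a closed trail made of cycles and contains every edge used so far. Suppose also that each vertex appearing once on it has been visited only once in all. A vertex appearing twice on $R_j$ repeats its two exits in the next round. The walk therefore retraces $R_j$ until it meets a vertex $z$ with an unused exit, which it must take.

It then follows an unused cycle of $\Pi$, because each vertex on the way is either new or has a single unused exit, which is due next. When the cycle closes, the third exit from $z$ equals the first, so the walk resumes $R_j$. For the same reason it stays on $R_j$ at any vertex whose second exit was used by an inserted cycle.

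Thus $R_{j+1}$ is $R_j$ with cycles inserted, and it satisfies the same hypotheses. Every vertex of $R_j$ appears twice on $R_{j+1}$. Since the diameter is $m$, the round $R_{m+1}$ contains every edge. Each joining of a cycle changes the successors of two edges. ∎

**Lemma 4.** *Under the hypotheses of either theorem, the game can be coupled to the rotor walk so that, with probability tending to one, they agree for all time.*

*Proof.* In Game I, consider the reference dynamics $b=-\operatorname{sgn}v_\mu$. The sign of $v_\mu$ alternates, and its modulus alternates between $u_\mu=|v_\mu(0)|$ and $1-u_\mu$. This is a rotor walk, independent of the $u_\mu$ and of the strategies. By Lemma 3 it passes through at most $(m+1)M$ states $(\mu,v)$.

Distinct strategies almost surely never tie, since $u$ is atomless. Given $v(0)$, the attendance in each reference state is a sum of $N$ independent signs with mean $g_\mu$. By Lemma 1(a) and Hoeffding's inequality, its sign differs from that of $v_\mu$ with probability at most

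$$\exp(-2^{-2s-11}\delta^2N/P)\le P^{-2}.$$

A union bound proves the claim.

In Game II, consider the first visit to $\mu$. Reversing every strategy's entry at $\mu$ preserves the law of the allocation, the past of the game and the current scores. It reverses $A$, which is nonzero because $N$ is odd. The first exits are therefore fair and independent.

Suppose the game has followed the rotor walk with these first exits so far. Let the earlier visits to the current history have ages $x_1<x_2<\cdots$, in units of $M$. Then $v_\mu$ equals the last outcome at $\mu$ times

$$w(x_1)-w(x_2)+w(x_3)-\cdots.$$

Lemma 3 gives $x_1\le2$, and $x_2-x_1\ge1/M$ if there is a second term. So the sum is at least $c/P$. All such alternating sums are at most $w(0)$, whence $|v|\le w(0)\sqrt P$.

Lemma 1(a) now gives a mean action of size at least $cP^{-3/2}$. For $N\ge CP^4$ this exceeds the error in Lemma 2. The attendance has the sign of $v_\mu$, so the outcome alternates. ∎

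### 3.4 Timing of the two visits

If $e$ is first used in round $d$ and has position $j$ in the final tour, give it the *phase* $\varphi(e)=d+j/M+\text{const}$. Choose the constant so that the lower median of the phases is $1/2$. For large $n$, the $n$th traversal of $e$ occurs at time $t_0+M(\varphi(e)+n)$, with a common $t_0$. We have:

- **(P1)** Modulo 1, the phases take each multiple of $1/M$ once.
- **(P2)** $|\varphi(e)-\varphi(e^*)|<1$, because exits alternate.
- **(P3)** $\varphi(\Pi e)=\varphi(e)+1/M$ for all but at most $2n(\Pi)$ edges.

The permutation $\Pi$ is a random feedback shift register. The Poisson statistics in the next lemma are due to Arratia, Canfield and Hales [18]. We give a short proof of the case we need, using their independence calculation and a change of measure.

**Lemma 5.** *Fix $\Lambda>0$ and put $L=\lceil\Lambda\sqrt P\rceil$. Let $e,e'$ be independent uniform edges. Let $Z(e,e')$ count the pairs $1\le i,j\le L$ with $\Pi^je'=(\Pi^ie)^*$. With probability tending to one, the edges $\Pi^ie,\Pi^je'$ for $0\le i,j\le L$ are all distinct. Moreover $Z$ converges in law to a Poisson variable of mean $\Lambda^2/2$.*

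*Proof.* The two trails spell two binary words of length $L+m+1$. Each word has $L$ windows of length $m+2$, one for each passage through a vertex. That vertex is the *middle* of the window.

Suppose a pair of words has no repeated edge, and $d$ pairs of windows share their middle. The words then prescribe the pairing at $2L-d$ vertices. Their probability is therefore $2^d$ times their probability under fair coin tossing.

Now consider coin tossing. Call two windows a *match* if their middles agree and their first bits differ. The match is *short* if their last bits differ, and *long* otherwise.

Two blocks of $m$ bits at different positions agree with probability $1/P$, even when they overlap. We may thus ignore agreements between windows less than $3(m+2)$ apart in the same word, and repetitions of the two initial edges. These have total probability $O(mL/P)$. Any other repeated edge, extended leftwards, gives a long match. So the edges are distinct exactly when there is no long match, and $d$ is then the number of short matches.

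Count short and long matches, between the words and within them. Each of these four counts has mean tending to $\beta=\Lambda^2/4$.

Two different pairs of windows are both matches with probability at most $P^{-2}$. This is clear if one of the four middles is disjoint from the others. Otherwise each middle of the first pair overlaps one of the second, and there are two cases.

- If the pairs have equal offsets, the first bits of the later pair lie in the middles of the earlier pair. They cannot both be matches.
- If the offsets differ, the $2m$ equalities form a graph without cycles, since a path alternating between the two offsets cannot close. The equalities are then independent.

Each pair of windows overlaps $O(mL)$ others and is independent of all the rest. The Chen–Stein theorem [19, Theorem 2] bounds the total variation distance from independent Poisson variables by a constant times the sum of the product and joint probabilities over overlapping pairs. Here that sum is $O(mL^3/P^2)\to0$.

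Returning to $\Pi$, the probability of distinct edges, with $x$ shared middles between the trails and $y$ within them, tends to

$$2^{x+y}e^{-4\beta}\frac{\beta^{x+y}}{x!\,y!}.$$

These limits sum to one. They form the law of two independent Poisson variables of mean $2\beta$, and $Z=x$. ∎

**Lemma 6.** $\mathbb E\,n(\Pi)=o(\sqrt P)$.

*Proof.* Let $\ell$ be the length of the cycle through a uniform edge. Then

$$\mathbb E\,n(\Pi)=M\,\mathbb E\frac1\ell=M\sum_{j\ge1}\frac{\mathbb P(\ell\le j)}{j(j+1)}.$$

A trail agrees with coin tossing until a vertex repeats, so $\mathbb P(\ell\le j)\le j(j+1)/(2P)$. The terms $j\le\varepsilon\sqrt P$ therefore contribute at most $\varepsilon\sqrt P$. The terms $j>\Lambda\sqrt P$ contribute $O(\sqrt P/\Lambda)$. Those in between contribute $o(\sqrt P)$ by Lemma 5. Let $\varepsilon\to0$ and $\Lambda\to\infty$. ∎

**Proposition 7.** *The empirical law of $(\varphi(e),\varphi(e^*))$ converges weakly, in probability, to the uniform law on $[0,1]^2$.*

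*Proof.* Let $f_1,f_2$ be fixed Lipschitz functions of the phase with values in $[0,1]$. We allow their arguments to be shifted by random amounts. A bar denotes an average over edges. By (P3),

$$\sum_e|f_i(\Pi e)-f_i(e)|\le C+2n(\Pi).$$

For every realization, the definition of $Z$ gives

$$\frac1{M^2}\sum_{e,e'}\frac{MZ(e,e')}{L^2}f_1(e)f_2(e')=\frac1{L^2M}\sum_{i,j=1}^L\sum_e f_1(\Pi^{-i}e)\,f_2(\Pi^{-j}(e^*)).$$

The right side differs from $\overline{f_1(e)f_2(e^*)}$ by at most $CL\,n(\Pi)/M$. This tends to zero in probability by Lemma 6.

The left side differs from $\bar f_1\bar f_2$ by at most the average of $|MZ/L^2-1|$. Since $\mathbb EZ=L^2/M$ exactly, Lemma 5 bounds the limiting expectation of this error by $\sqrt2/\Lambda$. Letting $\Lambda\to\infty$ gives

$$\overline{f_1(e)f_2(e^*)}-\bar f_1\bar f_2\to0\quad\text{in probability}. \tag{7}$$

It remains to identify the marginal law. Let $y$ be the $\varepsilon$-quantile of the phases. Take $f_1$ equal to 1 up to $y$ and 0 from $y+\varepsilon$ onward. Take $f_2$ equal to 0 up to $y+1+\varepsilon$ and 1 from $y+1+2\varepsilon$ onward.

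By (P2), $f_1(e)f_2(e^*)=0$. Since $\bar f_1\ge\varepsilon$, Eq. (7) gives $\bar f_2\to0$. By (P1), the phases then occupy all but a fraction $3\varepsilon+o(1)$ of the grid points in $[y,y+1)$. As $\varepsilon$ is arbitrary and the median is $1/2$, the marginal tends to the uniform law on $[0,1]$. Equation (7) then gives the joint law. ∎

In particular, $|\varphi(e)-\varphi(e^*)|$ has a triangular limit law. Hung and Liaw [9] obtained this shape heuristically for return times in the game with zero initial scores.

### 3.5 Quantitative theory

Label each step of the final tour by its phase $\tau$ modulo 1. In both games we will find bounded variables $X_\tau,Y_\tau$ with the following properties, where convergence is in probability.

1. Uniformly in $\tau$, the empirical law of the $|v_\nu|$ approaches that of $Y_\tau$. This law is continuous in $\tau$, and $\inf_\tau\mathbb EY_\tau^2>0$.
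2. Over one tour, the empirical law of $(\tau,|v_{\mu(t)}|)$ approaches that of $(\tau,X_\tau)$ with $\tau$ uniform.
3. For $0<\tau<1$, both variables are atomless, and $X_\tau$ lies in the support of $Y_\tau$.

These properties imply, for any choice of subgradients, that

$$P\,\langle g_{\mu(t)}^2\rangle_{\rm tour}\to\gamma_s^2\int_0^1\frac{\mathbb EX_\tau^2}{\mathbb EY_\tau^2}\,d\tau. \tag{8}$$

To see this, pass to a subsequence on which properties 1 and 2 hold almost surely. Pick a uniform step of the tour, and use Skorokhod's representation to make its $(\tau,|v_\mu|)$ converge almost surely. Only countably many points of a support fail to be accumulation points from both sides. By property 3, Lemma 1(c) therefore applies almost surely. Lemma 1(b) justifies taking expectations.

If the visited history is replaced by a uniform one, $X_\tau$ is replaced by $Y_\tau$ and the integral equals 1. This gives the statement about $\sigma_{CA}^2$ in both theorems, with the same error estimates as below.

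**Proof of Theorem 1.** Call a history *odd* if it has been visited an odd number of times. Consider a history whose exits have phases in $(0,1)$. It is odd at phase $\tau$ exactly when one of those phases is below $\tau$ and the other is not.

By Proposition 7, the fraction of odd histories tends uniformly to $\rho(\tau)=2\tau(1-\tau)$. The history about to be left by $e$ is odd exactly when $\varphi(e^*)<\varphi(e)$. Given $\varphi(e)=\tau$, this has limiting probability $\tau$.

Now $|v_\nu|$ equals $1-u_\nu$ at odd histories and $u_\nu$ at the others. The $u_\nu$ are independent of the reference walk. Hoeffding's inequality and a union bound over the $M$ steps give property 1, and the law of large numbers gives property 2. Here $Y_\tau$ and $X_\tau$ are mixtures of the laws of $u$ and $1-u$, with weights $\rho(\tau)$ and $\tau$, respectively, on the latter. Property 3 follows. With $z=2\tau-1$, the integral in (8) is

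$$\int_0^1\frac{(1-\tau)p+\tau q}{p+2\tau(1-\tau)(q-p)}\,d\tau=\frac12\int_{-1}^1\frac{1+rz}{1-rz^2}\,dz=F.$$

Finally, $\mathbb E(A-Ng_\mu)^2\le N$ in each reference state. The tour average of this squared error is $o(N^2/P)$ in probability, because $N/P\to\infty$. Lemma 4 and Eq. (8) complete the proof. ∎

**Proof of Theorem 2.** Each $v_\nu$ is the difference between the weights accumulated by the two exits of $\nu$. Consider a late step of phase $\tau$, and an edge with phase $y\in(0,1)$. Its latest traversal has age $x\equiv\tau-y\pmod 1$, with $x\in(0,1]$. Earlier traversals have ages $x+1,x+2,\dots$, apart from finitely many in the transient, whose weights tend to $w_\infty$.

The edge has one extra traversal when $y<\tau$, that is, when $x<\tau$. After subtraction of a term common to all edges, its accumulated weight therefore tends to $h_\tau(x)$. Edges with other phases are treated in the same way, so $v(t)$ approaches a periodic sequence bounded by $w(0)$. Those edges number only $o(M)$.

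The edge about to be used has $x=1$, and $h_\tau(1)=0$. Proposition 7 now gives properties 1 and 2 for the periodic sequence, with

$$X_\tau=h_\tau(U),\qquad Y_\tau=|h_\tau(U)-h_\tau(U')|,$$

where $U,U'$ are independent and uniform. The function $\kappa$ is continuous and strictly decreasing. Hence both variables are atomless, and letting $U'\to1$ shows that $X_\tau$ lies in the support of $Y_\tau$. Both terms of $h_\tau$ are nonincreasing, so

$$\mathbb EY_\tau^2=2\operatorname{Var}h_\tau(U)\ge2\operatorname{Var}\kappa(U)>0.$$

The integral in (8) is thus (5). Limits of subgradients at $v(t)$ are subgradients at the periodic limit. By Lemma 2, the remaining error in $A/N$ is $O(\sqrt{P/N})=o(P^{-1/2})$. ∎

## 4 Limiting cases

### 4.1 Size of the initial scores

Equation (4) evaluates to

$$F=\frac{\operatorname{artanh}\sqrt r}{\sqrt r}\quad(r>0),\qquad F=\frac{\arctan\sqrt{-r}}{\sqrt{-r}}\quad(r<0),$$

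with $F=1$ at $r=0$. Since $q-p=1-2\,\mathbb Eu$, **the Crowd-Anticrowd identity is asymptotically correct in Game I if and only if $\mathbb Eu=1/2$.** One example is $v_\mu(0)$ uniform on $(-1,1)$.

As the law of $u$ varies, $F$ takes every value in $(\pi/4,\infty)$. For small initial scores, $F=\frac12\ln(2/p)+o(1)$ as $p\to0$. For $s=2$ we have $\gamma_2^2=1/\pi$, so the full-space counterpart of the estimate $N^2/(3P)$ is $FN^2/(\pi P)$.

### 4.2 Discounted scores

For $w(x)=e^{-\lambda x}$, the function $\kappa$ is proportional to $e^{-\lambda x}-e^{-\lambda}$, and

$$F=\frac12+\frac{(e^\lambda-1-\lambda)^2}{(e^\lambda-1)\,[(\lambda-2)e^\lambda+\lambda+2]}.$$

This tends to 2 as $\lambda\to0$. With weak discounting, real histories thus double the Crowd-Anticrowd value. As $\lambda\to\infty$ it tends to $1/2$. By (5), this is the exact infimum over all weights in Game II.

### 4.3 Finite time horizon

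The weight $w(x)=1/(1+e^{B(x-\theta)})$ approaches a horizon of $\theta M$ steps as $B\to\infty$. For noninteger $\theta$ with fractional part $\{\theta\}$, we have $\kappa(x)\to\mathbf 1_{x<\{\theta\}}$ almost everywhere. Hence

$$F\to\frac1{2(1-\{\theta\})}.$$

This is periodic in the horizon, with period $2^{m+1}$, and diverges just below each multiple of that period. The simulations of the sharp-horizon game in [13] show the same period and peak positions.

### 4.4 Zero initial scores and equal weights

Neither theorem covers $w\equiv1$ with $v(0)=0$. There $v_\mu$ returns to zero at every second visit, and the next outcome is decided by the disorder and the coin tosses. Our formulas diverge on approach to this case. Section 4.1 shows this for (4). For (5), take $w=1+\varepsilon e^{-x}$ and apply Fatou's lemma to $\mathbb EX_\tau^2/\mathbb EY_\tau^2\to1/[2(1-\tau)]$. For the case itself we prove the following bounds.

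**Proposition 8.** *Let $w\equiv1$, $v(0)=0$ and $N/P^2\to\infty$. With probability tending to one, every history has frequency $1/P$, and*

$$\big(\tfrac12-o(1)\big)\gamma_s^2\le P\sigma^2/N^2\le Cm^2.$$

*Proof.* By Lemmas 1(a) and 2, $v$ stays in $\{-1,0,1\}^P$ and every nonzero coordinate is cancelled at its next visit. For the complete population of two-strategy agents, this was shown in [8]. Let $k$ be the number of nonzero coordinates.

By symmetry and the identity $g\cdot v=V(v)$, the mean action is $v_\mu V(v)/k$, or zero if $k=0$. Apply Hoeffding's inequality to all $P3^P$ states. The attendance, averaged over coin tosses, is then within $C\sqrt{NP}=o(N/\sqrt P)$ of $N$ times the mean action in every state. The tosses add variance at most $N$. By the martingale law of large numbers, we may time-average the conditional mean of $A^2$.

Lemma 1(a) and Eq. (6) give, uniformly for $1\le k\le P$,

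$$(\gamma_s-o(1))/\sqrt P\le V(v)/k\le C/\sqrt k.$$

Half of all visits have $v_\mu\ne0$, which proves the lower bound.

Let $n_\nu$ count departures from $\nu$ before time $t$. Let $Q$ be the transition matrix of simple random walk on the graph. Balancing arrivals against departures gives $n=nQ+y$ with $|y|_1\le k+2$. Every entry of $Q^m$ is $1/P$, so

$$\sum_\nu|n_\nu-t/P|\le m(k+2).$$

This proves the claim about frequencies. Let $D\le P$ be the distance from $t$ to the nearest multiple of $M$. Since $P-k$ of the $n_\nu$ are even, $(P-k)D/P\le m(k+2)$. Thus $k\ge(D-2m)/(m+1)$. The time average of $1/\max(k,1)$ is therefore $O(m^2/P)$, which proves the upper bound. ∎

## 5 Conclusion

For Games I and II, the crowded-phase volatility with real histories and quenched strategies is asymptotically $F\gamma_s^2N^2/P$. The factor $\gamma_s^2N^2/P$ is the Crowd-Anticrowd sum in the full strategy space. The factor $F$ measures the correlation between the current history and the scores, which that theory omits. It is independent of $s$ and is given by (4) and (5).

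The results are asymptotic in $m$, and we give no rate of convergence. They do not cover the reduced strategy space, populations with $N$ proportional to $P$, or the dilute phase. With zero initial scores and equal weights, we have determined the volatility only up to the factor of order $m^2$ in Proposition 8.
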